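\documentclass[11pt,letterpaper,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\let\eps\varepsilon
\newcommand*{\defeq}{:=}

\title{Short Proofs for Equilibrium Pricing in\\ Oligopolistic Data Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the game in which data sellers set prices for budget-constrained buyers.
Chaudhury, Garg, Sharma, and Song showed that under uniform pricing, this game may have no $1.363$-approximate Nash equilibrium (NE).
They also showed that under discretized piecewise-linear convex (PLC) pricing, some profile is a $2$-approximate NE against deviations to uniform prices.
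We give short, self-contained proofs of both theorems.
The first follows from three deviations and two cases.
The second follows from Nash's theorem for a finite auxiliary game, and the resulting profile is a $2$-approximate NE against \emph{all} discretized PLC deviations.
We also show, with a single deviation, that convex pricing may have no exact NE.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A dataset can be sold to any number of buyers without being used up.
Its price is therefore held down by the buyers' budgets and by rival sellers, and not by a limited supply.
This raises a basic question: \emph{how stable can prices be when data sellers compete for the same budgets?}
Chaudhury, Garg, Sharma, and Song~\cite{CGSS} gave a negative and a positive answer, depending on how sellers may price their data.
In this paper, we give simpler proofs of their answers.

\paragraph{Pricing game and Nash equilibria.}
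Each seller owns one divisible dataset and posts a pricing function for it.
Each buyer has a linear utility function and picks her best affordable bundle.
A pricing profile is a $c$-approximate Nash equilibrium (NE) if no seller can multiply her revenue by more than $c$ by changing her own prices.
Under \emph{uniform} (or \emph{linear}) pricing, all records of a dataset cost the same.
Under \emph{piecewise-linear convex} (PLC) pricing, the dataset is cut into \emph{shards}, and each shard has its own uniform price.

\paragraph{Known results.}
Theorem~1 of~\cite{CGSS} gives a market with no $1.363$-approximate NE under linear pricing.
Theorem~2 gives a market with no exact NE under convex pricing.
Theorem~3, the main positive result, says that when prices are discretized, there is a PLC profile at which no seller can more than double her revenue by switching to a linear price.

\subsection{Our Contributions}

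We prove all three theorems, under the same numbers and each in a stronger form.
The only outside result we use is the existence of mixed equilibria in finite games.

\begin{enumerate}[leftmargin=*]
\item We prove the $1.363$ bound in half a page (Theorem~\ref{thm:linear}).
The proof in~\cite{CGSS} takes nineteen lemmas, since it determines the best approximation factor over all price pairs.
We only write down the inequalities given by three deviations and observe that they are inconsistent.
This works for every $n \ge 4$, where $n$ is the number of buyers, and ties need no separate treatment.

\item We rule out an exact NE under convex pricing with one explicit deviation (Theorem~\ref{thm:convex}).
It replaces the three constructions in~\cite{CGSS} and works whenever the budgets are not all equal.

\item We prove the factor-$2$ guarantee by letting each seller respond to a \emph{forecast} of which shards each buyer can afford (Theorem~\ref{thm:main}).
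A deviation earns at most the seller's current revenue plus its forecast revenue, and at an equilibrium of the forecasting game, the second term is at most the first.
The randomized revenues, the residual-budget formulas, and the continuity claims of~\cite{CGSS} are not needed.
The argument never uses that the deviation is linear, so it gives a $2$-approximate NE of the whole discretized PLC game.
\end{enumerate}

\subsection{Related Work}

The closest work is~\cite{CGSS}, which to our knowledge contains the only earlier proofs of these theorems.
We take from it the model, both counterexample markets, and the three deviations in Section~\ref{sec:linear}.
In Section~\ref{sec:convex}, we keep its plan of beating half of the total budget, and its device of rescaling the rival's function and appending a steep tail.
In Section~\ref{sec:approx}, we keep its outline of finding an equilibrium for a linear surrogate of revenue and then arguing buyer by buyer, but our surrogate is different.

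Kulkarni, Shahkar, and Mehta~\cite{KSM} study equilibrium data prices under Leontief and linear utilities, and also show non-existence in the linear case.
Chaudhury, Garg, Huang, and Sharma~\cite{RARE} recover stability by allowing rivals to respond to a deviation.
Revenue maximization without competition is studied in~\cite{Mono1,Mono2}.

Our auxiliary game draws on classical ideas.
Adding fictitious players to enforce market conditions is the method of Arrow and Debreu~\cite{AD}.
The forecasts play the role of the personalized prices in a Lindahl equilibrium~\cite{Foley}, whose ordinal version yields approximate stability in voting~\cite{SN}.
The factor $2$ arises as it does for stationary points of monotone continuous DR-submodular functions~\cite{HSK}, where the optimum is bounded by the current value plus a linear term.

\section{Preliminaries}
\label{sec:prelims}

We write $[t] \defeq \{1, \ldots, t\}$, and $\Delta_t$ for the set of probability vectors in $\mathbb{R}^t$.
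A market has $n$ buyers and $m$ sellers.
Buyer $i$ has a budget $b_i \ge 0$ and a value $\tau_{i,j} \ge 0$ for the dataset of seller $j$.

Seller $j$ posts a continuous non-decreasing \emph{pricing function} $f_j: [0,1] \to \mathbb{R}_{\ge 0}$ with $f_j(0) = 0$, where $f_j(z)$ is the cost of a fraction $z$ of her dataset.
A linear price $p$ means $f_j(z) = pz$.
The seller's revenue $r_j$ is the sum of the payments that she receives.
A profile is a \emph{$c$-approximate NE} if no seller $j$ has an allowed deviation that earns more than $c \cdot r_j$, and it is an \emph{NE} if this holds with $c = 1$.

\subsection{Buyer Behavior}

Buyer $i$ chooses $z \in [0,1]^m$ to maximize $\sum_j \tau_{i,j} z_j$ subject to $\sum_j f_j(z_j) \le b_i$, and buys nothing that she values at zero.
In particular, she leaves money unspent only if she has bought all of every dataset that she values.
Under linear prices $(p_j)_j$, she buys greedily in non-increasing order of \emph{bang-per-buck} $\tau_{i,j}/p_j$.
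Sections~\ref{sec:linear} and~\ref{sec:convex} allow any rule for choosing among optimal bundles.
Section~\ref{sec:approx} uses the sequential rule assumed in~\cite{CGSS}.

\section{Non-Existence of Approximate NE for Linear Pricing}
\label{sec:linear}

In this section, both sellers of the following market are restricted to linear prices.

\begin{example}[\cite{CGSS}]
\label{ex:linear}
Fix $1 < \alpha \le \beta$.
There are two datasets.
Each of $n-1$ \emph{poor} buyers has budget $1$ and values $(\alpha, 1)$ for them.
One \emph{rich} buyer has budget $\beta$ and values $(\beta, 0)$.
\end{example}

\begin{theorem}
\label{thm:linear}
For every $n \ge 4$, the market of Example~\ref{ex:linear} with $\alpha = 0.733(n-1)$ and $\beta = 0.860(n-1)$ has no $1.363$-approximate NE.
\end{theorem}

\begin{proof}
Let $N \defeq n-1$, $a \defeq 0.733$, $b \defeq 0.860$, and $c \defeq 1.363$.
Then $\alpha = aN > 2.19$, $\beta = bN$, and $ac < 1$.
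Suppose the prices $(p, q)$ form a $c$-approximate NE, with revenues $NR_1$ and $NR_2$.
Only poor buyers pay seller 2, and their budgets total $N$, so
\begin{equation}
\label{eq:accounting}
R_2 \le q \qquad\text{and}\qquad R_1 \le \min(p, \beta)/N + 1 - R_2.
\end{equation}

\emph{Seller 2 undercuts.}
At any price $q' < p/\alpha$, she gets $\min(q', 1)$ from each poor buyer.
Hence $cR_2 \ge \min(p/\alpha, 1)$, and since $1/c > a$,
\begin{equation}
\label{eq:undercut2}
R_2 \ge \min(p/N,\, a).
\end{equation}

\emph{Seller 1 undercuts.}
Let $1/\alpha < t \le \min(q, 1)$.
At any price $p' \in (1, \alpha t)$, she gets $1$ from each poor buyer and $p'$ from the rich buyer.
Hence
\begin{equation}
\label{eq:undercut1}
cR_1 \ge 1 + at.
\end{equation}

\emph{Seller 1 charges $\beta$.}
She then gets $\beta$ from the rich buyer and at least $1-q$ from each poor buyer.
Hence
\begin{equation}
\label{eq:raise}
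cR_1 \ge b + 1 - q.
\end{equation}

\textbf{Case 1}: $p \le \alpha$.
By \eqref{eq:undercut2}, $R_2 \ge p/N$, so \eqref{eq:accounting} gives $cR_1 \le c$.
But if $q \ge 0.496$, then \eqref{eq:undercut1} with $t = 0.496$ gives $cR_1 > 1.3635$, and if $q < 0.496$, then \eqref{eq:raise} gives $cR_1 > 1.364$.

\textbf{Case 2}: $p > \alpha$.
By \eqref{eq:undercut2}, $R_2 \ge a$, so \eqref{eq:accounting} gives $q \ge a$ and $cR_1 \le c(b + 1 - a) < 1.537$.
But \eqref{eq:undercut1} with $t = a$ gives $cR_1 \ge 1 + a^2 > 1.537$.

Both cases are contradictory.
\end{proof}

\begin{remark}
Let $c_* = 1.36396\ldots$ be the positive root of $x^5 = 2x^2 + 1$.
Take $a = 1/c_*$ and $b = c_*^2 - 1$, and replace $0.496$ by $t = b/(1+a)$.
Then $1 + at = b + 1 - t = c_*$ and $1 + a^2 = c_*(b + 1 - a)$, so the same proof excludes every $c < c_*$.
This matches the constant found numerically in~\cite[Appendix~A]{CGSS}.
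\end{remark}

\section{Convex Pricing and Non-Existence of NE}
\label{sec:convex}

Theorem~2 of~\cite{CGSS} is the case of the next theorem in which the budgets are $1, \ldots, 1, n+1$.

\begin{theorem}
\label{thm:convex}
Suppose there are two datasets, every buyer values each of them at $1$, and the budgets are positive and not all equal.
Then there is no NE in convex pricing functions, and none in PLC pricing functions.
\end{theorem}

\begin{proof}
Let $B \defeq \sum_i b_i$.
In any profile, some seller earns at most $B/2$, say seller 2.
We show that she can earn more than $B/2$ against seller 1's function $f$.
By continuity, there is an $\eps \in (0,1)$ such that $f((1-\eps)^2) > b_i/2$ for every $i$ with $f(1) > b_i/2$.
Let seller 2 post
\[ g(z) \defeq (1+\eps)\, f((1-\eps)z) + (B/\eps) \max(0,\, z - (1-\eps)). \]
This function is convex, and it is PLC if $f$ is.
Since $g(1) \ge B > b_i$, every optimal bundle $(z_1, z_2)$ of a buyer $i$ exhausts her budget.

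We claim that if $f(1) > b_i/2$, then $f(z_1) < b_i/2$.
Otherwise $g(z_2) \le b_i/2$, so $f((1-\eps)z_2) < b_i/2$.
As $f$ is non-decreasing, this gives $(1-\eps)z_2 < z_1$ and $z_2 < 1-\eps$.
Now move to $(z_1 - \delta, z_2 + \delta)$ for a small $\delta > 0$.
On dataset 1, the buyer saves $S \defeq f(z_1) - f(z_1 - \delta)$, which is positive because $f$ is convex and $f(z_1) > f(0)$.
On dataset 2, she pays at most $(1+\eps)(1-\eps)S < S$ more, by the convexity of $f$.
The new bundle is optimal too, yet it leaves money unspent, a contradiction.

Thus, seller 1 gets at most $b_i/2$ from each buyer $i$, and strictly less unless $f(1) = b_i/2$.
The budgets are not all equal, so she earns less than $B/2$, and seller 2 earns the rest.
\end{proof}

\section{Approximate NE for PLC Pricing}
\label{sec:approx}

We now turn to the positive result, in the discretized model of~\cite[Section~5]{CGSS}.

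\paragraph{Strategy profile.}
Each seller $j$ is given prices $0 < p_{j,1} < \cdots < p_{j,m_j}$.
Her \emph{shards} are the pairs in $S_j \defeq \{(j,k) : k \in [m_j]\}$, and her strategy is a vector $\ell_j = (\ell_s)_{s \in S_j} \in \Delta_{m_j}$ of shard sizes.
Buying all of shard $s$ costs $p_s \ell_s$.
The unit vector $\mathbf{e}^{(k)}$ is the linear price $p_{j,k}$.
We write $\ell = (\ell_j, \ell_{-j})$ for a profile and $r_j(\ell)$ for the revenue of seller $j$.

\paragraph{Buyer behavior.}
Buyer $i$ has a fixed list $\sigma_i$ of all shards $(j,k)$ with $\tau_{i,j} > 0$, sorted in non-increasing order of $\tau_{i,j}/p_{j,k}$.
She goes down the list and buys as much of each shard as she can afford (\emph{sequential tie-breaking}).
For $s \in \sigma_i$, let $C_{i,s}(\ell)$ be the total cost of $s$ and all shards before it in $\sigma_i$.
Note that $C_{i,s}$ is a linear function of $\ell$.

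\begin{theorem}[2-NE for PLC pricing]
\label{thm:main}
There is a profile $\ell^*$ such that for every seller $j$,
\[ r_j(\ell_j, \ell^*_{-j}) \le 2\, r_j(\ell^*) \qquad \text{for all } \ell_j \in \Delta_{m_j}. \]
In particular, $\max_{k \in [m_j]} r_j(\mathbf{e}^{(k)}, \ell^*_{-j}) \le 2\, r_j(\ell^*)$.
\end{theorem}

The last inequality is Theorem~3 of~\cite{CGSS}.
We obtain $\ell^*$ from the following classical fact.

\begin{lemma}[Nash~\cite{Nash}]
\label{lem:nash}
Every game with finitely many players, each having finitely many actions, has a Nash equilibrium in mixed strategies.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a finite game with two kinds of players.
Each seller $j$ picks one of her shards, so her mixed strategy is a vector $\ell_j \in \Delta_{m_j}$.
For each buyer $i$ and shard $s \in \sigma_i$, a \emph{forecaster} announces whether $i$ can afford $s$.
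His mixed strategy is the probability $x_{i,s}$ of saying yes, and we set $x_{i,s} \defeq 0$ for $s \notin \sigma_i$.
The payoffs are
\[ V_j(\ell_j) \defeq \sum_{i=1}^n \sum_{s \in S_j} x_{i,s}\, p_s \ell_s \quad \text{for seller } j,
\qquad x_{i,s} \big(b_i - C_{i,s}(\ell)\big) \quad \text{for forecaster } (i,s). \]
These are affine in each player's strategy, so they are indeed the expected payoffs of a finite game.
Fix an equilibrium $(\ell^*, x)$, which exists by Lemma~\ref{lem:nash}.
Since the forecasters are best-responding, the following hold for all $s \in \sigma_i$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $x_{i,s} > 0$, then $C_{i,s}(\ell^*) \le b_i$, so at $\ell^*$ buyer $i$ buys all of $s$.
\item If $x_{i,s} < 1$, then $C_{i,s}(\ell^*) \ge b_i$, so at $\ell^*$ buyer $i$ spends her whole budget on $s$ and earlier shards.
\end{enumerate}

Let seller $j$ deviate to $\ell_j$ in the actual market.
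Suppose buyer $i$ pays her $\rho_i$ before the deviation and $\rho'_i$ after it.
We claim that
\begin{equation}
\label{eq:key}
\rho'_i \le \rho_i + \sum_{s \in S_j} x_{i,s}\, p_s \ell_s.
\end{equation}
If $x_{i,s} = 1$ for every $s \in S_j$ on which the buyer now spends money, then the sum alone is at least $\rho'_i$.
Otherwise, she now spends money on some $s \in S_j$ with $x_{i,s} < 1$, so she has bought in full all of the other sellers' shards that precede $s$.
By (b), those shards cost at least $b_i - \rho_i$.
Hence $\rho'_i \le \rho_i$, which proves \eqref{eq:key}.

Summing \eqref{eq:key} over the buyers, then using that $\ell^*_j$ maximizes $V_j$, and then using (a), we get
\[ r_j(\ell_j, \ell^*_{-j}) \;\le\; r_j(\ell^*) + V_j(\ell_j) \;\le\; r_j(\ell^*) + V_j(\ell^*_j) \;\le\; 2\, r_j(\ell^*). \qedhere \]
\end{proof}

\begin{remark}
The proof in~\cite{CGSS} rests on Brouwer's theorem, and ours needs nothing deeper.
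Let $K$ be the polytope of all pairs $w = (\ell, x)$, and let the affine map $F(w)$ collect the gradient of each player's payoff in that player's own strategy.
As in the standard argument for variational inequalities~\cite{HS}, Brouwer's theorem gives a $w \in K$ that is the point of $K$ nearest to $w + F(w)$.
Then $\langle F(w), w' - w \rangle \le 0$ for all $w' \in K$, so $w$ is the equilibrium used above.
\end{remark}

\end{document}
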